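# The Atkin–Lehner quotients of Shimura curves with infinitely many rational points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We complete the classification, begun by Padurariu and Saia, of the Atkin–Lehner quotients of $X_0^D(N)$ with infinitely many rational points, and we determine every genus 0 quotient up to isomorphism. In every genus, we show that $X_0^D(N)$ has index 2 and that its Fricke quotient has index 1. For this we remove all the side conditions from a theorem of Wiles on class numbers. We also find two genus 1 quotients that violate the Hasse principle.

## 1. Introduction

Let $D>1$ be the discriminant of an indefinite quaternion algebra $B/\mathbb Q$, and let $N\ge1$ be prime to $D$. Put $M=DN$ and $X=X_0^D(N)$. Let $W$ be a subgroup of the Atkin–Lehner group $W_0=\{w_m: m\parallel M\}$, and put $Y=X/W$. We do not assume that $N$ is squarefree.

### Previous results

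Padurariu and Saia [PS] enumerated the quotients of genus at most 2 with $W\neq1$. They proved that 650 are isomorphic to $\mathbb P^1_{\mathbb Q}$ and that 537 are elliptic curves of positive rank. They left the infinitude of $Y(\mathbb Q)$ undecided for 48 curves of genus 0 and 54 curves of genus 1 [PS, Corollary 1.3]. For 25 genus 1 curves they showed that $Y$ either has a rational point or has a specified quartic model [PS, §7.2].

Since then, Assaf and Hashimoto [AH] have computed further models and shown that three of the 48 curves, all with $(D,N)=(10,7)$, are $\mathbb P^1_{\mathbb Q}$. Adžaga, Padurariu and Saia [APS] found six more equations and a criterion for local points at $p\parallel N$. Jordan and Livné [JL] studied the degrees of divisors over local fields.

### New results

For $m\parallel M$, let $\mathfrak a_m$ be the ideal $(m,\sqrt{-M})$ of $\mathbb Z[\sqrt{-M}]$. It corresponds to the form $mx^2+(M/m)y^2$. Put
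$$C_W=\operatorname{Pic}\mathbb Z[\sqrt{-M}]\,\big/\,\langle \mathfrak a_m : w_m\in W\rangle .$$
If $|C_W|\le2$, its class field is $\mathbb Q(\sqrt{-M},\sqrt\delta)$ for a unique squarefree $\delta>0$. Thus $\delta=1$ if $C_W$ is trivial. Otherwise $(\frac{\delta}{\cdot})$ is the nontrivial genus character that is trivial on the forms with $w_m\in W$.

**Theorem A.**

1. *Let $Y$ have genus 0. If $w_M\in W$, then $Y\cong\mathbb P^1_{\mathbb Q}$. Otherwise $|C_W|\le 2$, and the set of places where $Y$ has no local point is whichever of*
$$\{p\mid D:\ p\mid\delta\},\qquad \{p\mid D:\ p\nmid\delta\}\cup\{\infty\}$$
*has even cardinality.*
2. *Let $Y$ have genus 1. If $w_M\in W$, or if $\operatorname{Jac}(Y)$ has positive rank, then $Y(\mathbb Q)\neq\emptyset$.*

*Hence, by Faltings' theorem, $Y(\mathbb Q)$ is infinite exactly in the following cases:*

- *$Y$ has genus 0, and either $w_M\in W$ or $\gcd(\delta,D)=1$;*
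- *$Y$ has genus 1, and $\operatorname{Jac}(Y)$ has positive rank.*

The *index* of a curve is the least positive degree of a rational divisor on it.

**Theorem B.** *For all $D>1$ and $N$, the curve $X$ has index 2. Every quotient $Y$ has index 1 or 2, and it has index 1 if $w_M\in W$.*

**Theorem C.** *Exactly four genus 0 quotients with $N$ not squarefree have no rational point:*
$$X_0^{15}(4)/\langle w_{15}\rangle,\quad X_0^{15}(8)/\langle w_{15},w_{40}\rangle,\quad X_0^{21}(4)/\langle w_4,w_7\rangle,\quad X_0^{39}(4)/\langle w_{39},w_{52}\rangle .$$

Theorems A–C do not use the computations of [PS]. Combined with those computations, they settle all 102 undecided cases.

**Corollary.** *All 54 undecided genus 1 curves are elliptic, so exactly 591 quotients are elliptic curves of positive rank. Each of the 48 undecided genus 0 curves is $\mathbb P^1_{\mathbb Q}$ unless it appears in Theorem C.*

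*Proof.* The first claim is Theorem A(2). An undecided genus 0 curve with $N$ squarefree has $\mathbb Q_p$-points for all $p\mid D$, since [PS, §4.2] tests this. By Theorem A(1) it then has points everywhere locally, so it is $\mathbb P^1_{\mathbb Q}$. Theorem C covers the other levels. ∎

**Theorem D.** *Of the 25 curves in [PS, §7.2], eighteen are elliptic and five have no real point. The remaining two violate the Hasse principle. They are*
$$X_0^{330}(1)/\langle w_2,w_{33}\rangle:\quad y^2=(891-u^2)(3u^2-2048),$$
$$X_0^{330}(1)/\langle w_3,w_{10}\rangle:\quad y^2=(25-3u^2)(u^2+32).$$

Rotger, Skorobogatov and Yafaev [RSY] found an Atkin–Lehner quotient of large genus that violates the Hasse principle. I know of no earlier example of genus 1.

The main input to Theorem B is the following.

**Theorem E.** *Let $\ell$ be an odd prime, and let $S_+,S_-,S_0$ be disjoint finite sets of primes. There are infinitely many imaginary quadratic fields $K$ with $\ell\nmid h(K)$ in which the primes of $S_+$ split, those of $S_-$ are inert, and those of $S_0$ ramify.*

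For $\ell=3$ this follows from [BV], where the mean size of $\mathrm{Cl}(K)[3]$ in any such family is shown to be 2. For $\ell\geq5$, Wiles [Wi] proved it for sets of odd primes under three restrictions:

- no $p\in S_+$ is $\equiv-1\pmod\ell$;
- no $p\in S_0$ is $\equiv1\pmod\ell$;
- no $p\in S_-$ is both $\equiv1\pmod \ell$ and $\equiv3\pmod4$.

Beckwith, Raum and Richter [BRR] treated any set $S_+$ of odd primes when $S_-=S_0=\emptyset$.

When $w_M\notin W$, I do not decide in general whether the index is 1 or 2. In particular, I give no general criterion for rational points on genus 1 quotients whose Jacobian has rank 0.

## 2. Proof of Theorem E

Like Wiles, we combine the trace formula with Galois representations. We construct a newform that is congruent to no other newform of its level, by the method of Ramakrishna [Ra] and Khare–Ramakrishna [KR]. This gives a Hecke operator of trace $\pm1$, and that trace is a combination of the relevant class numbers.

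Let $\ell\ge5$ and $S=S_+\cup S_-\cup S_0$. Since we may enlarge $S_0$, it suffices to find one field, and we may assume $\ell\in S$. Write $\chi$ for the $\ell$-adic cyclotomic character and for its reduction.

We use the Jacquet–Langlands correspondence and local–global compatibility. In particular, let $f$ be a weight 2 newform with trivial character.

- If $p$ exactly divides the level, then $\rho_f|_{G_{\mathbb Q_p}}$ has a stable line with character $\eta\chi$ and quotient $\eta$, where $\eta$ is unramified and $\eta^2=1$. This includes $p=\ell$.
- If $p$ does not divide the level, then $\bar\rho_f$ is unramified at $p$ when $p\neq\ell$, and finite flat when $p=\ell$.

### Step 1. A residual representation

By the squarefree sieve, choose $a>0$ divisible by every prime of $S$ such that $n=a(432a-1)$ is squarefree. The elliptic curve $y^2+xy=x^3-a$ has $\Delta=-n$, $c_4=1$ and $c_6=864a-1$. It is therefore semistable of conductor $n$. Choose a prime $p_0\equiv3\pmod4$ dividing $432a-1$. Then $p_0\notin S$, and the reduction at $p_0$ is nonsplit because $-c_6\equiv-1\pmod{p_0}$.

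Let $\bar\rho$ be the representation on the $\ell$-torsion. At each $p\mid n$ it has the form
$$\eta_p\otimes\begin{pmatrix}\chi&\kappa_p\\0&1\end{pmatrix},$$
where $\kappa_p$ is the Kummer class of a Tate parameter of valuation 1. So the image of inertia at $p$ contains a nontrivial unipotent element, and $\bar\rho$ is not finite flat at $\ell$. Consequently, every newform as above with residual representation $\bar\rho$ has level divisible by $n$.

A $G_{\mathbb Q}$-stable line would be the Tate line at every $p\mid n$. The quotient character would be unramified everywhere, hence trivial, contradicting $\eta_{p_0}\ne1$. So $\bar\rho$ is irreducible. Its image contains a transvection and has surjective determinant, so it is $\mathrm{GL}_2(\mathbb F_\ell)$.

### Step 2. Killing a Selmer group

Let $V=\operatorname{ad}^0\bar\rho$. Call a prime $q\nmid n$ *nice* if $\bar\rho(\mathrm{Frob}_q)$ has eigenvalues 2 and 1. Then $q\equiv2\pmod\ell$.

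The *distinguished line* of $\bar\rho$ is the Tate line at $p\mid n$, and the 2-eigenline at a nice prime. At either kind of prime $p$, let $\mathfrak n_p\cong\mathbb F_\ell(1)$ be the space of nilpotent elements of $V$ that kill this line. Let $L_p$ be the image of $H^1(\mathbb Q_p,\mathfrak n_p)$ in $H^1(\mathbb Q_p,V)$.

At a nice prime $q$ we have $V=\mathbb F_\ell(1)\oplus\mathbb F_\ell\oplus\mathbb F_\ell(-1)$. Since $q^2\not\equiv1 \pmod\ell$,
$$H^1(\mathbb Q_q,V)=L_q\oplus H^1_{\rm ur}(\mathbb Q_q,V),\qquad \dim L_q=1=h^0(\mathbb Q_q,V).$$

At $p\mid n$, the nonzero class $\kappa_p\in H^1(\mathbb Q_p,\mathfrak n_p)=\mathbb Q_p^\times/\mathbb Q_p^{\times\ell}$ dies in $H^1(\mathbb Q_p,V)$, because it is the coboundary of a diagonal matrix. Hence $\dim L_p\le h^0(\mathbb Q_p,V)$ for $p\ne\ell$, and $\dim L_\ell\le 1$.

For a finite set $Q$ of nice primes, put $n_Q=n\prod_{q\in Q}q$. Let $\mathrm{Sel}_Q\subset H^1(\mathbb Q,V)$ consist of the classes that lie in $L_p$ for $p\mid n_Q$ and are unramified elsewhere. Let $\mathrm{Sel}_Q^\perp\subset H^1(\mathbb Q,V(1))$ be the dual Selmer group. Neither $V$ nor $V(1)$ has global invariants, and $h^0(\mathbb R,V)=1$. So the Greenberg–Wiles formula [DDT, §2.3] gives
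$$\dim\mathrm{Sel}_Q-\dim\mathrm{Sel}_Q^\perp=\sum_{p\mid n_Q}\bigl(\dim L_p-h^0(\mathbb Q_p,V)\bigr)-1\le0 .$$

**Claim.** *There is a set $Q$ with $\mathrm{Sel}_Q=0$.*

Suppose $0\neq c\in \mathrm{Sel}_Q$. By the inequality there is a nonzero $c'\in\mathrm{Sel}_Q^\perp$.

Both $H^1(\mathrm{GL}_2(\mathbb F_\ell),V(1))$ and $H^1(\mathrm{GL}_2(\mathbb F_\ell),V)$ vanish. For the first, the scalars act nontrivially. For the second, restrict to the Borel subgroup: its torus acts on the one-dimensional $H^1$ of the unipotent subgroup by the inverse square of the root, which is nontrivial for $\ell\geq5$.

So $c$ and $c'$ restrict to nonzero equivariant homomorphisms on $\ker\bar\rho$. The modules $V$ and $V(1)$ are irreducible and nonisomorphic, so $(c,c')$ maps $\ker\bar\rho$ onto $V\oplus V(1)$.

The matrix $\operatorname{diag}(2,1)$ has 1 as a simple eigenvalue on both modules. We can therefore choose $\sigma\in G_{\mathbb Q}$ with
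$$\bar\rho(\sigma)=\operatorname{diag}(2,1),\qquad c(\sigma)\notin(\sigma-1)V,\qquad c'(\sigma)\notin(\sigma-1)V(1).$$
By Chebotarev's theorem there is a nice prime $q\notin Q$ with $c_q\ne0$ and $c'_q\neq0$.

Let $x\in\mathrm{Sel}_{Q\cup\{q\}}$. By global reciprocity, $x_q$ is orthogonal to $c'_q$, which spans $H^1_{\rm ur}(\mathbb Q_q,V(1))$. So $x_q$ is unramified. It also lies in $L_q$, so $x_q=0$. Thus $\mathrm{Sel}_{Q\cup\{q\}}$ is a subspace of $\mathrm{Sel}_Q$ that does not contain $c$. Repeating this proves the claim.

### Step 3. An isolated newform

Let $\mathcal N_Q$ be the set of weight 2 newforms on $\Gamma_0(n_Q)$, with coefficients in $\overline{\mathbb Q}_\ell$, whose residual representation is $\bar\rho$.

**Claim.** *If $\mathrm{Sel}_Q=0$, then $|\mathcal N_Q|\le1$.*

Let $\rho,\rho'$ come from two distinct elements. Realize both over a finite extension of $\mathbb Z_\ell$ with uniformizer $\lambda$ and residue field $k$. Conjugate them so that they agree modulo $\lambda^i$ with $i\ge1$ maximal. Then
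$$\rho'\equiv(1+\lambda^ic)\rho\pmod{\lambda^{i+1}}$$
for a nonzero class $c\in H^1(\mathbb Q,V\otimes k)$ that is unramified outside $n_Q$.

Let $p\mid n_Q$. The local stable lines of $\rho$ and $\rho'$ both lift the distinguished line. Their characters $\eta$ agree, since they agree modulo $\lambda$.

If $p\mid n$, take $\sigma$ in inertia with $\bar\rho(\sigma)$ a nontrivial unipotent. If $p\in Q$, take $\sigma$ to be a Frobenius element. In both cases $\eta(\sigma)=1$ and $\bar\rho(\sigma)\neq1$. So the two lines are the images of $\rho(\sigma)-1$ and $\rho'(\sigma)-1$, and they agree modulo $\lambda^i$.

Conjugating by a matrix $\equiv1\pmod{\lambda^i}$ makes the lines equal and changes $c$ by a coboundary. The local cocycle then takes values in $\mathfrak n_p\otimes k$. Hence $c\in\mathrm{Sel}_Q\otimes k=0$, a contradiction.

**Claim.** *$\mathcal N_Q\neq\emptyset$ for every $Q$.*

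This is the level-raising argument of Ribet and Taylor [Ta]. We recall it because $\ell$ divides the level.

Let $B'$ be the definite quaternion algebra ramified at $Q\cup S_-\cup S_0$, and also at $p_0$ if parity requires. Let $G'=B'^\times/\mathbb Q^\times$, viewed as an algebraic group. Take an Eichler order whose level is the product of the remaining primes of $n$, and let $U\subset G'(\mathbb A_f)$ be the image of its adelic unit group.

For an open subgroup $U'\subset U$, let $\mathcal A(U')$ be the module of $\mathbb Z_\ell$-valued functions on $G'(\mathbb Q)\backslash G'(\mathbb A_f)/U'$. Let $\mathfrak m$ be the maximal ideal attached to $\bar\rho$ in the Hecke algebra away from the level.

We have $\mathcal N_\emptyset\ne\emptyset$ by modularity. Suppose $\mathcal N_Q\ne\emptyset$, so that $\mathcal A(U)_{\mathfrak m}\neq0$, and let $q\notin Q$ be nice. Consider the degeneracy map
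$$\beta:\mathcal A(U)_{\mathfrak m}^2\longrightarrow\mathcal A(U\cap U_0(q))_{\mathfrak m}.$$
A pair in its kernel modulo $\ell$ consists of functions invariant under $\mathrm{SL}_2(\mathbb Q_q)$. By strong approximation they factor through the reduced norm. They therefore vanish, since $\bar\rho$ is absolutely irreducible. So $\beta$ is injective with torsion-free cokernel.

The natural pairings on these modules are perfect because $\ell\geq5$, and
$$\beta^*\beta=\begin{pmatrix}q+1&T_q\\T_q&q+1\end{pmatrix}.$$
This is not invertible, since the eigenvalues of $T_q$ are congruent to $3\equiv q+1$. So the cokernel of $\beta$ has positive rank, and there is a $q$-new eigenform with residual representation $\bar\rho$. It is new at $Q$ by Jacquet–Langlands, and at the primes of $n$ by Step 1. This proves the claim by induction.

### Step 4. The trace

Fix $Q$ with $|\mathcal N_Q|=1$, and take $B'$ and $U$ as above. For $p\in S_-$, the group $U_p$ surjects onto the cyclic group $\mathbb F_{p^2}^\times/\mathbb F_p^\times$. Let $U'_p$ be the preimage of its subgroup of index 2 if $p$ is odd, or of index 3 if $p=2$. Put $U'_p=U_p$ at all other primes.

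For $p\in S_-$, the quotient $G'(\mathbb Q_p)/U_p'$ is $(\mathbb Z/2)^2$ if $p$ is odd, and the symmetric group on three letters if $p=2$. Consider an irreducible representation of this quotient that is nontrivial on $U_p$. For odd $p$ it corresponds to a ramified quadratic twist of the Steinberg representation. For $p=2$ it corresponds to a parameter on which inertia acts by two characters of order 3.

Neither is compatible with $\bar\rho$, whose semisimplification on inertia is $1\oplus\chi$. For $p=\ell$, this uses $(\ell-1)/2\not\equiv0,1\pmod{\ell-1}$. Hence only $\mathcal N_Q$ contributes to $\mathcal A(U')_{\mathfrak m}$, and this module has rank one.

For $p\in S$, choose $g_p$ as follows:

- for $p\in S_+$, let $g_p=\operatorname{diag}(p,1)$;
- for $p\in S_-$, let $g_p\in U_p\setminus U'_p$;
- for $p\in S_0$, let $g_p$ be a uniformizer of $B'_p$.

Every element of $U'_pg_pU'_p$ generates a quadratic algebra that is respectively split, an unramified field, or a ramified field. In the first case this follows from Hensel's lemma, since a representative has unit trace and determinant of valuation 1.

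The operator $\tau=\prod_{p\in S}[U'_pg_pU'_p]$ acts on $\mathcal A(U')_{\mathfrak m}$ by $\pm1$. The projector $e_{\mathfrak m}$ onto this summand is a $\mathbb Z_\ell$-combination of Hecke operators away from $n_Q$. So $\tau e_{\mathfrak m}$ is given by a compactly supported, bi-$U'$-invariant function $\Phi:G'(\mathbb A_f)\to\mathbb Z_\ell$. Its trace is
$$\pm1=\sum_{x\in G'(\mathbb Q)\backslash G'(\mathbb A_f)/U'}\frac1{|G'(\mathbb Q)\cap xU'x^{-1}|}\sum_{\gamma\in G'(\mathbb Q)}\Phi(x^{-1}\gamma x).$$

Each $\gamma$ contributing to this finite sum generates an imaginary quadratic field $K$ with the prescribed behaviour at $S$. Its centralizer contains $K^\times/\mathbb Q^\times$ with index $\epsilon\in\{1,2\}$. Its conjugacy class contributes
$$\frac1\epsilon\sum_{x\in K^\times\backslash G'(\mathbb A_f)/U'}\frac{\Phi(x^{-1}\gamma x)}{|(K^\times/\mathbb Q^\times)\cap xU'x^{-1}|}.$$

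The summand is constant on orbits of $\widehat K^\times$. The intersection of $\widehat K^\times/\widehat{\mathbb Q}^\times$ with $xU'x^{-1}$ lies in the image of $\widehat{\mathcal O}_K^\times$. So each orbit has size divisible by $h(K)$, and each denominator is at most 3. The contribution therefore lies in $h(K)\mathbb Z_\ell$. Since the total is $\pm1$, some such $K$ has $\ell\nmid h(K)$. ∎

## 3. CM divisors and the proof of Theorem B

Let $\mathcal O\subset B$ be an Eichler order of level $N$. Put $G=B^\times/\mathbb Q^\times$, and now let $U\subset G(\mathbb A_f)$ be the image of $\widehat{\mathcal O}^\times$. Then
$$X(\mathbb C)=G(\mathbb Q)\backslash(\mathbb C\setminus\mathbb R)\times G(\mathbb A_f)/U .$$
Call an element of $B_p^\times$ a *flip* of a local order if it normalizes the order and is not a scalar multiple of a unit of it. The involution $w_m$ is right multiplication by a flip of $\mathcal O_p$ at each $p\mid m$.

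We use two properties of the canonical model [Sh1, Sh2].

- Complex conjugation sends $[z,g]$ to $[\bar z,g]$, and $X(\mathbb R)=\emptyset$.
- Let $K\subset B$ be an imaginary quadratic field fixing $z$, and let $R=K\cap g\widehat{\mathcal O}g^{-1}$. Then $\{[z,tg]:t\in\widehat K^\times\}$ is a torsor under $\operatorname{Pic}R$, on which $G_K$ acts through the Artin map.

Call such a set a *CM orbit*. To construct one, we choose local conjugates $\mathcal O'_p=g_p\mathcal O_pg_p^{-1}$, almost all equal to $\mathcal O_p$. For $p\nmid D$ we identify $B_p$ with $\operatorname{End}_{\mathbb Q_p}(K_p)$.

The next lemma is a form of the classical description of Heegner points; compare [GR, §5].

**Lemma 1.** *Let $R$ be the order of squarefree conductor $c\mid N$ in an imaginary quadratic field $K$. Assume that no prime of $D$ splits in $K$. Assume that each $p\mid N$ either splits and is prime to $c$, or satisfies $p\parallel N$ and $p\mid\operatorname{disc}R$. Let $s$ be the product of the primes $p\mid M$, $p\nmid c$, that ramify in $K$.*

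*Then there is a CM orbit $Z$ for $R$ with $\overline Z=w_{M/cs}Z$. For $p\mid s$, the involution $w_p$ acts on $Z$ as the class of the prime above $p$.*

*Proof.* Embed $K$ in $B$, and write $B=K\oplus Kj$ with $jt=\bar tj$. Then $jz=\bar z$. For $p\nmid D$, the conjugation $\sigma$ of $K_p$ lies in $K_p^\times j$. Choose $\mathcal O'_p$ and $j_p\in K_p^\times j$ as follows.

- If $p\nmid M$, take $\operatorname{End}(\mathcal O_{K,p})$ and the unit $j_p=\sigma$. For almost all $p$ the identification can be chosen so that this order is $\mathcal O_p$.
- If $p\mid D$, take the maximal order. If $p$ is inert, $j_p=j$ is a flip. If $p$ is ramified, choose $j_p$ to be a unit.
- If $p^e\parallel N$ and $p\nmid c$, take the stabilizer of the lattices $\mathcal O_{K,p}$ and $\mathfrak p^e$, where $\mathfrak p=(\varpi)$ lies above $p$. If $p$ splits, $j_p=\varpi^e\sigma$ is a flip. If $p$ ramifies, $j_p=\sigma$ is a unit.
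- If $p\mid c$, take the stabilizer of $\mathcal O_{K,p}$ and $R_p$, and the unit $j_p=\sigma$.

In every case $K_p\cap\mathcal O'_p=R_p$. Put $J=(j_p)$. For each $t\in\widehat K^\times$ there is $t'\in\widehat K^\times$ with
$$[\bar z,tg]=[z,j^{-1}tg]=[z,t'Jg]=w_{M/cs}[z,t'g].$$
For $p\mid s$, a uniformizer of $K_p$ is a flip of $\mathcal O_p'$. This gives the last assertion. ∎

**Lemma 2.** *There is a CM orbit $F$ for $R=\mathbb Z[\sqrt{-M}]$ on which each $w_m$ acts as the class of $\mathfrak a_m$. In particular, $w_M$ fixes $F$ pointwise.*

*Proof.* Put $\alpha=\sqrt{-M}$. At $p\mid D$, the ring $R_p$ is the maximal order of a ramified extension, so $\mathbb Q(\alpha)$ embeds in $B$. At $p\nmid D$, let $\mathcal O'_p$ be the stabilizer of $R_p$ and $\alpha R_p$. Then $\alpha$ is a flip at every $p\mid M$. The idele equal to $\alpha$ at $p\mid m$ and to 1 elsewhere defines $\mathfrak a_m$. ∎

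Call $K$ *admissible* if the primes of $D$ are inert in it and the primes of $N$ split. Lemma 1 then gives a $K$-rational divisor $Z$ on $X$ with
$$\deg Z=h(K),\qquad \overline Z=w_MZ. \tag{1}$$

By Dirichlet's theorem there are infinitely many admissible fields $\mathbb Q(\sqrt{-q})$ with $q\equiv3\pmod4$ prime. We may also require any given prime $p\nmid D$ to split. These fields have odd class number by genus theory.

*Proof of Theorem B.* By the last remark and Theorem E, the class numbers of admissible fields have greatest common divisor 1. The rational divisors $Z+\overline Z$ show that the index of $X$ divides 2, and hence so does that of $Y$. The index of $X$ is even because $X(\mathbb R)=\emptyset$.

If $w_M\in W$, then by (1) the pushforward of $Z$ to $Y$ is rational of degree $h(K)$. So $Y$ has index 1. ∎

## 4. Proof of Theorem A

By Riemann–Roch, a curve of genus at most 1 and index 1 has a rational point. So Theorem B settles the case $w_M\in W$.

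Assume now that $w_M\notin W$. Let $\pi:X\to Y$ be the projection, and let $\iota$ be the nontrivial involution of $Y$ induced by $w_M$. By Lemma 2, $\iota$ fixes each point of $F/W$, which is a torsor under $C_W$. Since $Y$ has genus at most 1, it follows that $Y/\iota$ has genus 0.

Let $K=\mathbb Q(\sqrt{-q})$ be admissible, as above. By (1), $\pi_*Z$ defines a rational divisor of odd degree on $Y/\iota$, and also on the twist of $Y$ by $\iota$ and $K$. In particular $Y/\iota\cong\mathbb P^1_{\mathbb Q}$.

### Genus 0

The involution $\iota$ has exactly two fixed points, so $|C_W|\le2$. Write $Y$ as $y^2=a(x^2-\delta')$, with $\iota(x,y)=(x,-y)$. Its Brauer class is the quaternion symbol $(a,\delta')$.

The twist $y^2=-qa(x^2-\delta')$ has a divisor of odd degree, so $(-qa,\delta')$ is trivial. Therefore
$$[Y]=(-q,\delta')\in\operatorname{Br}\mathbb Q .$$

This holds for every choice of $q$. Given $p\nmid D$, choose $q$ so that $p$ splits in $K$; this shows that $[Y]$ is trivial at $p$. A prime $p\mid D$ is inert in $K$, so $[Y]$ is nontrivial there exactly when $v_p(\delta')$ is odd. At infinity, $[Y]$ is nontrivial exactly when $\delta'<0$.

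The fixed points of $\iota$ are $(\pm\sqrt{\delta'},0)$. Over $\mathbb Q(\sqrt{-M})$, a point of $F/W$ generates the class field of $C_W$. Hence $\delta'$ equals $\delta$ or $-M\delta$ modulo squares.

These two possibilities give the two sets in Theorem A(1). The sets partition $\{p\mid D\}\cup\{\infty\}$, which has odd cardinality. So exactly one has even cardinality, and Hilbert reciprocity selects it. ∎

### Genus 1

Theorem A(2) follows from the next proposition. Its use of odd class numbers goes back to Heegner and Birch.

**Proposition 3.** *Suppose that $Y$ has genus 1, that $w_M\notin W$, and that $\iota$ fixes no rational point. Then $E=\operatorname{Jac}(Y)$ has rank 0.*

*Proof.* Choose $q>3$ so that $Y$ has good reduction at $q$. Let $H$ be a rational fibre of $Y\to Y/\iota$. The divisor $\pi_*Z-\frac{h(K)-1}2H$ has degree one, so it is linearly equivalent to a unique point $x\in Y(K)$. By (1), $\bar x=\iota x$. Put
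$$P=[x-\bar x]=[\pi_*Z-\iota\pi_*Z]\in E(K).$$
Then $\overline P=-P$. Also $P\neq0$, since otherwise $x$ would be a rational fixed point of $\iota$.

Since $q$ ramifies in $K$, the points $x$ and $\bar x$ have the same reduction above $q$. So $P$ lies in the kernel of reduction. This kernel is torsion-free because the ramification index 2 is less than $q-1$. Thus $P$ has infinite order.

Define $\phi:X\to E$ by $\phi(y)=[\pi y-\iota\pi y]$. It kills the Hodge class, which is $w_M$-invariant. The point $P$ is the trace to $K$ of the image under $\phi$ of a CM point.

By the Gross–Zagier formula on Shimura curves [YZZ, Theorem 1.2], such a trace has infinite order only if $L(E/K,s)$ has a simple zero at $s=1$. By Gross–Zagier and Kolyvagin [GZ, Ko], rank equals analytic rank for elliptic curves over $\mathbb Q$ of analytic rank at most one. Applying this to $E$ and its twist by $K$ gives $\operatorname{rank}E(K)=1$. Since $\overline P=-P$, the group $E(\mathbb Q)$ is finite. ∎

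## 5. Proof of Theorem C

Suppose that $Y$ has genus 0 and no rational point, and that $N$ is not squarefree. Let $\omega$ be the number of primes dividing $M$.

**Two constraints.** By Theorem A, $w_M\notin W$ and $|C_W|=2$. So $F/W$ is the whole fixed locus of $\iota$. Point stabilizers in $W_0$ are cyclic, so every point of $F$ has stabilizer $\langle w_M\rangle$. It follows that:

**(a)** $h(-4M)=2|W|$, which divides $2^\omega$. Moreover, $w_M$ is the only element of $w_MW$ with a fixed point on $X$.

For $p\nmid M$, the reduction of $X$ has at least $(p-1)\varphi(D)\psi(N)/12$ supersingular points, all defined over $\mathbb F_{p^2}$ ([Og]; see also [AH, §2]). Here $\psi(N)=N\prod_{r\mid N}(1+1/r)$. Their number is at most $|W|(p^2+1)$. Hence:

**(b)** $\mu:=\varphi(D)\psi(N)/2^\omega\le 6(p^2+1)/(p-1)$ for every prime $p\nmid M$.

For $p=2,3,5,7,11,13$ the bounds are $30,30,39,50,73.2,85$. If $2310\mid M$, then $\mu\geq90$. Each further prime multiplies $\mu$ by at least 6, while the bound less than doubles from one prime to the next. So $2310\nmid M$.

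**The possible levels.** Suppose that $r$ is an odd prime and $M=r^2M'$. Then
$$h(-4M)=h(-4M')\Bigl(r-\bigl(\tfrac{-M'}r\bigr)\Bigr).$$
By (a), $r\nmid M'$. Genus theory gives $2^{\omega-2}\mid h(-4M')$, so the last factor is at most 4. Thus either $r=3$, or $r=5$ and $M'\equiv\pm1\pmod5$.

Condition (b) now leaves the following values. Those for which $h(-4M)$ divides $2^\omega$ are in bold.

| $M$ | $M'$ | $h(-4M)$ |
|---|---|---|
| $25M'$ | **6**, 14, 66 | 8, 16, 32 |
| $9M'$ | **10**, **14**, **22**, 26, 34, 38, 46, **70**, 110, **130** | 8, 8, 8, 12, 16, 12, 16, 16, 24, 16 |
| $4M'$ | **15**, **21**, **33**, 35, **39**, 51, **55**, **57**, 69, **105**, **165**, 195 | 4, 8, 8, 12, 8, 12, 8, 8, 16, 16, 16, 24 |
| $8M'$ | **15**, **21**, 33, **39**, **105** | 8, 8, 16, 8, 16 |
| $16M'$ | **15**, 21 | 8, 16 |
| $32M'$ | 15 | 16 |

**Fixed points.** Let $\nu(m)$ be the number of fixed points of $w_m$ on $X$. Ogg's formula ([Og]; [PS, §2.2]) is
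$$\nu(m)=\sum_R h(R)\prod_{p\mid M/m}\nu_p(R).$$
The sum is over $\mathbb Z[\sqrt{-m}]$, together with $\mathbb Z[\frac{1+\sqrt{-m}}2]$ if $m\equiv3\pmod 4$, and $\mathbb Z[i]$ if $m=2$. The $\nu_p(R)$ are the local optimal embedding numbers.

For odd $p$, the factor is $1-(\frac{\operatorname{disc}R}p)$ if $p\mid D$, and $1+(\frac{\operatorname{disc}R}p)$ if $p\mid N$. If $4\mid N$ and $m$ is odd, then $\sum_Rh(R)\nu_2(R)=\kappa\, h(-4m)$, where:

- $\kappa=2$ if $4\parallel N$ and $m\equiv3\pmod 8$;
- $\kappa=6$ if $4\parallel N$ and $m\equiv7\pmod 8$;
- $\kappa=8$ if $8\mid N$ and $m\equiv7\pmod 8$;
- $\kappa=0$ otherwise.

For $(D,N)=(15,4)$, condition (a) gives $|W|=2$. The curve $X$ has genus 5, and only $w_{15}$ has the required 12 fixed points. So $W=\langle w_{15}\rangle$.

In every other case $W$ has index 2 in $W_0$. By (a), it contains every $w_m\neq w_M$ that has a fixed point. This excludes six pairs, for which $w_M$ is a product of such involutions:

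| $(D,N)$ | $w_M$ | $(D,N)$ | $w_M$ |
|---|---|---|---|
| (6, 25) | $w_6w_{25}$ | (10, 63) | $w_5w_{35}w_{90}$ |
| (10, 9) | $w_2w_{45}$ | (35, 18) | $w_2w_{315}$ |
| (14, 9) | $w_9w_{14}$ | (10, 117) | $w_{65}w_{90}w_{117}w_{585}$ |

For the other pairs allowed by (b), Riemann–Hurwitz requires
$$\sum_{m\ne1,M}\nu(m)=2g(X)-2+2^\omega .$$
Here $2g(X)-2=\varphi(D)\psi(N)/6$, since $4\mid N$ or $9\mid N$.

| $(D,N)$ | $2g(X)-2$ | nonzero terms, written $m{:}\,\nu(m)$ |
|---|---|---|
| (22, 9) | 20 | 9:4, 11:4, 99:4 |
| (14, 45) | 72 | 9:8, 14:16, 35:8, 126:16, 315:8 |
| **(21, 4)** | 12 | 4:4, 7:12, 28:4 |
| (33, 4) | 20 | 3:4, 4:4, 12:4 |
| **(39, 4)** | 24 | 39:24, 52:8 |
| (55, 4) | 40 | 20:8, 55:24 |
| (57, 4) | 36 | 4:4, 19:12, 76:12 |
| (15, 28) | 64 | 3:8, 7:24, 12:8, 28:8 |
| (21, 20) | 72 | 4:8, 15:24, 60:8, 84:16 |
| (35, 12) | 96 | 15:24, 35:24, 60:8, 140:24 |
| (15, 44) | 96 | 55:48, 132:16, 220:16 |
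| (33, 20) | 120 | 4:8, 15:24, 55:48, 60:8, 220:16 |
| **(15, 8)** | 16 | 15:16, 40:8 |
| (21, 8) | 24 | 7:16 |
| (39, 8) | 48 | 24:8, 39:32 |
| (15, 56) | 128 | 7:32, 40:16, 168:16, 280:16 |
| (21, 40) | 144 | 15:32, 120:16, 280:16 |
| (35, 24) | 192 | 8:16, 15:32, 120:16, 168:16 |
| (15, 16) | 32 | 15:16, 48:8 |

The required equality holds only in the three bold rows, and in each of them the listed involutions generate $W$. This leaves the four curves of Theorem C, and all four have genus 0.

**The four curves have no points.** Take them in the order of the theorem, and evaluate the form $mx^2+(M/m)y^2$ at $(1,1)$ for each generator $w_m$ of $W$. The values are
$$19;\qquad 23,\ 43;\qquad 25,\ 19;\qquad 43,\ 55.$$
The genus characters with $\delta=5,6,7,13$, respectively, are trivial on these values. In each case $\gcd(\delta,D)>1$, so $Y(\mathbb Q)=\emptyset$ by Theorem A. ∎

## 6. Proof of Theorem D

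Write $(D,N;m_1,\dots,m_k)$ for $X_0^D(N)/\langle w_{m_1},\dots,w_{m_k}\rangle$.

### Eighteen elliptic curves

In Lemma 1, suppose that the ideals of norm $m$, for $m\mid s$ with $w_m\in W$, generate $\operatorname{Pic}R$. Then $Z$ maps to a single point of $Y$. If also $w_{M/cs}\in W\cdot\langle w_p:p\mid s\rangle$, that point is fixed by complex conjugation, so it is rational.

These conditions and the hypotheses of Lemma 1 hold in each row below. The group $\operatorname{Pic}R$ is an elementary abelian 2-group, with basis the ideals of the listed norms. The conductor is 1, except that $c=2,3,5$ for the discriminants $-28,-72,-100$.

| Curves | $\operatorname{disc}R$ | Norms |
|---|---|---|
| (10,61; 10,122), (34,5; 10,34), (74,5; 10,74) | −20 | 10 |
| (119,2; 7,17) | −28 | none |
| (6,115; 5,6,46) | −40 | 5 |
| (10,33; 2,55), (10,51; 2,15,51), (14,57; 2,21,57) | −72 | 2 |
| (6,85; 2,15,51) | −100 | 2 |
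| (10,39; 3,5,13) | −120 | 3, 5 |
| (1230,1; 3,10,82) | −123 | 3 |
| (1722,1; 6,14,41) | −123 | 41 |
| (15,14; 2,5,7) | −168 | 2, 7 |
| (798,1; 2,3,19) | −168 | 2, 3 |
| (210,19; 6,7,10,19) | −228 | 6, 19 |
| (10,93; 3,10,62) | −372 | 3, 62 |
| (6,161; 2,21,69) | −483 | 21, 69 |
| (21,26; 2,21,39) | −1092 | 2, 21, 39 |

### Five curves without real points

We follow Ogg [Og]. A real point of $Y$ lifts to $y\in X(\mathbb C)$ with $\bar y=w_my$ for some $w_m\in W$. So there is $\gamma\in\mathcal O$ of reduced norm $-m$ with $\gamma z=\bar z$ for some nonreal $z$. This forces $\operatorname{tr}\gamma=0$, so $\gamma^2=m$.

Hence $m$ is a nonsquare in $\mathbb Q_p$ for every $p\mid D$, and a square modulo every $p\mid N$. In particular $m\ne1$. The table gives, for each nontrivial $w_m\in W$, a prime $p$ at which this fails.

| Curve | Pairs $(m,p)$ |
|---|---|
| (6,35; 10,42) | (10,3), (42,5), (105,2) |
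| (10,21; 5,21) | (5,3), (21,5), (105,2) |
| (34,7; 2,17) | (2,17), (17,2), (34,7) |
| (210,1; 7,15) | (7,3), (15,7), (105,2) |
| (462,1; 11,14) | (11,7), (14,11), (154,3) |

These five curves therefore have the quartic models proposed in [PS, §7.2].

### Two counterexamples to the Hasse principle

Let $X=X_0^{330}(1)$, and let $W$ be $\langle w_2,w_{33}\rangle$ or $\langle w_3,w_{10}\rangle$. Substituting $x=18u$ in the candidate quartics of [PS, §7.2] and dividing by $18^4$ gives the two quartics $f(u)$ of Theorem D. We use two facts from [PS, §7]:

- the Jacobian of $y^2=f(u)$ is $E=\operatorname{Jac}(Y)$;
- if $Y(\mathbb Q)=\emptyset$, then $Y$ is isomorphic to $y^2=f(u)$.

**The group $W_0/W$ acts freely on $Y(\mathbb Q)$.** By Ogg's formula, $w_m$ has fixed points on $X$ only for $m=3,22,33,165,330$. Each of these has eight fixed points, which form one $W_0$-orbit. Their discriminants are $-3,-88,-132,-660,-1320$, and they are the $W_0$-translates of the corresponding orbit in Lemma 1.

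A point of $Y$ with nontrivial stabilizer is the image of a fixed point $y$ of some $w_m\notin W$.

For $W=\langle w_2,w_{33}\rangle$, the coset $\{w_{15},w_{30},w_{55},w_{110}\}$ induces an involution of $Y$ without fixed points. By Lemma 1, $y$ is Galois conjugate to $w_{110}y$ if $m=3$, and to $w_{15}y$ if $m=22,165,330$.

For $W=\langle w_3,w_{10}\rangle$, the coset $\{w_2,w_5,w_6,w_{15}\}$ induces an involution without fixed points. By Lemma 1, $y$ is Galois conjugate to $w_2y$ for $m=22,33,165,330$.

In either case the image of $y$ differs from one of its conjugates, so it is not rational.

**There are no rational points.** Suppose $Y(\mathbb Q)\ne\emptyset$. By the free action, $\iota$ fixes no rational point, so $E(\mathbb Q)$ is finite by Proposition 3. The free action also shows that $4$ divides $|Y(\mathbb Q)|=|E(\mathbb Q)|$.

The Jacobian of $y^2=au^4+bu^2+c$ is $v^2=t(t^2-2bt+b^2-4ac)$. So $E$ is
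$$v^2=t(t^2-2bt+e^2),\qquad (b,e)=(4721,625)\ \text{ or }\ (-71,121).$$
The number $b^2-e^2$ is $2^{13}\cdot3^5\cdot11$ or $-9600$, and neither is a square. So $(0,0)$ is the only rational point of order 2.

A rational point of order 4 would have $t=\pm e$, and $2(\pm e-b)$ would be a square. The four values are $-8192$, $-10692$, $384$ and $-100$, and none is a square. So $4\nmid|E(\mathbb Q)|$, a contradiction. Hence $Y(\mathbb Q)=\emptyset$, and $Y$ is the curve $y^2=f(u)$.

**There are points everywhere locally.** At $p\nmid330$ the curve has good reduction, so the Hasse bound and Hensel's lemma give a point. At each remaining place, the following value of $u$ makes $f(u)$ a square or zero.

| $W$ | $\mathbb R$ | $\mathbb Q_2$ | $\mathbb Q_3$ | $\mathbb Q_5$ | $\mathbb Q_{11}$ |
|---|---|---|---|---|---|
| $\langle w_2,w_{33}\rangle$ | 28 | 28 | 9 | $\sqrt{891}$ | 2 |
| $\langle w_3,w_{10}\rangle$ | 0 | 1/2 | $\sqrt{-32}$ | 1 | $\sqrt{-32}$ |

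This completes the proof. ∎

## References

[AH] E. Assaf, S. Hashimoto, *Hyperelliptic Atkin–Lehner quotients of Shimura curves*, arXiv:2606.25153.

[APS] N. Adžaga, O. Padurariu, F. Saia, *Unexpected isogenies and isomorphisms between quotients of modular and Shimura curves*, arXiv:2611.36132.

[BRR] O. Beckwith, M. Raum, O. Richter, *Imaginary quadratic fields with ℓ-torsion-free class groups and specified split primes*, Int. Math. Res. Not. (2024).

[BV] M. Bhargava, I. Varma, *The mean number of 3-torsion elements in the class groups and ideal groups of quadratic orders*, Proc. London Math. Soc. 112 (2016).

[DDT] H. Darmon, F. Diamond, R. Taylor, *Fermat's Last Theorem*, Current Developments in Mathematics, 1995.

[GR] J. González, V. Rotger, *Non-elliptic Shimura curves of genus one*, J. Math. Soc. Japan 58 (2006).

[GZ] B. Gross, D. Zagier, *Heegner points and derivatives of L-series*, Invent. Math. 84 (1986).

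[JL] B. Jordan, R. Livné, *On Atkin–Lehner quotients of Shimura curves*, Bull. London Math. Soc. 31 (1999).

[Ko] V. Kolyvagin, *Euler systems*, The Grothendieck Festschrift II, 1990.

[KR] C. Khare, R. Ramakrishna, *Finiteness of Selmer groups and deformation rings*, Invent. Math. 154 (2003).

[Og] A. Ogg, *Real points on Shimura curves*, Arithmetic and Geometry I, Progr. Math. 35, 1983.

[PS] O. Padurariu, F. Saia, *Shimura curve Atkin–Lehner quotients of genus at most two*, arXiv:2509.25368.

[Ra] R. Ramakrishna, *Deforming Galois representations and the conjectures of Serre and Fontaine–Mazur*, Ann. of Math. 156 (2002).

[RSY] V. Rotger, A. Skorobogatov, A. Yafaev, *Failure of the Hasse principle for Atkin–Lehner quotients of Shimura curves over ℚ*, Moscow Math. J. 5 (2005).

[Sh1] G. Shimura, *Construction of class fields and zeta functions of algebraic curves*, Ann. of Math. 85 (1967).

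[Sh2] G. Shimura, *On the real points of an arithmetic quotient of a bounded symmetric domain*, Math. Ann. 215 (1975).

[Ta] R. Taylor, *On Galois representations associated to Hilbert modular forms*, Invent. Math. 98 (1989).

[Wi] A. Wiles, *On class groups of imaginary quadratic fields*, J. London Math. Soc. 92 (2015), 411–426.

[YZZ] X. Yuan, S.-W. Zhang, W. Zhang, *The Gross–Zagier Formula on Shimura Curves*, Ann. of Math. Studies 184, 2013.
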